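\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{maintheorem}{Theorem}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathsf T}

\title[Complete $g$-fans and sign-coherence]
{Complete $g$-fans and sign-coherence\\ for real-weighted quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

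\begin{document}

\begin{abstract}
We prove that a quiver with positive real weights has a complete $g$-fan if and only if it is of finite Coxeter type. No form of sign-coherence is assumed. Akagi and Yurikusa obtained this equivalence under two hypotheses imposed on the entire mutation class. We also classify the quivers with finitely many $g$-clusters, assuming only that the $c$-vectors of one initial quiver are sign-coherent. This assumption is strictly weaker than total sign-coherence: we disprove the conjecture of Akagi and Chen that sign-coherence of real $c$-vectors is invariant under mutation of the initial quiver. Finally, we prove the conjectured characterization of total sign-coherence by weights for all mutation-acyclic quivers and for all quivers of rank $3$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorics of a cluster algebra \cite{FZ02} is recorded by its $c$-vectors and $g$-vectors \cite{FZ07}. The $c$-vectors are sign-coherent, and the cones spanned by the $g$-vectors of the seeds form a fan \cite{DWZ10,GHKK18}. This fan detects the finite type classification of \cite{FZ03}, since it is complete precisely in finite type; see \cite{Y25}.

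The recursions defining these vectors make sense for real exchange matrices. Felikson and Tumarkin described the mutation classes of rank $3$ \cite{FT19} and classified the finite mutation classes \cite{FT23}. Duffield and Tumarkin treated noncrystallographic finite types by weighted unfolding \cite{DT22}. Akagi and Chen \cite{AC25a} began a general study of real $c$- and $g$-vectors, for which sign-coherence can fail. They showed that a quiver of rank $2$ is sign-coherent exactly when its weight is at least $2$ or equals
\[
[m]:=2\cos(\pi/m)\qquad\text{for some }m\in\Z_{\geq2}.
\]
Following \cite{AY26}, a quiver whose weights are all of this kind has the \emph{DB2-property}. It has the \emph{SC-property} if its $c$-vectors and its $g$-clusters are sign-coherent. The word \emph{totally} indicates that a property holds throughout the mutation class.

Our starting point is the recent work of Akagi and Yurikusa \cite{AY26}. Call a quiver \emph{$2$-finite} if no weight $\geq2$ occurs in its mutation class, and \emph{$g$-finite} if the set of its $g$-clusters is finite. They proved that finite Coxeter type is equivalent to $2$-finiteness under the totally DB2-property, to $g$-finiteness under the totally SC-property, and to completeness of the $g$-fan under the following hypothesis.

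\begin{assumption}[\cite{AY26}]\label{ass}
The quiver has the totally SC-property, and for each initial quiver in its mutation class, the only $c$-vectors on the coordinate axes are the vectors $\pm e_i$.
\end{assumption}

Each of these hypotheses concerns every quiver in the mutation class. We replace the first two by conditions on a single initial quiver, and we remove the third. Our first result is in the spirit of the recognition criterion of Barot, Geiss and Zelevinsky \cite{BGZ06}. The cycles occurring in it are listed in Definition~\ref{def:cycle}.

\begin{maintheorem}[Theorem~\ref{thm:local}]\label{main:local}
A weighted quiver $Q$ is of finite Coxeter type if and only if it is $2$-finite, it has the DB2-property, and all chordless cycles of $Q$ are Coxeter cycles.
\end{maintheorem}

\begin{maintheorem}[Theorem~\ref{thm:finite}]\label{main:finite}
Suppose that the $c$-vectors of $Q$ are sign-coherent. Then $Q$ is $g$-finite if and only if it is $2$-finite, if and only if it is of finite Coxeter type.
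\end{maintheorem}

We say that $Q$ \emph{has a $g$-fan} if every $g$-cluster is a basis, every mutation changes the $g$-cone, and distinct $g$-cones have disjoint interiors. It is \emph{$g$-complete} if, in addition, the $g$-cones cover $\R^n$. Under Assumption~\ref{ass} this is the notion used in \cite{AY26}. The following is our main theorem.

\begin{maintheorem}[Theorem~\ref{thm:complete}]\label{main:complete}
For an arbitrary weighted quiver $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ is $g$-complete;
\item $Q$ has a $g$-fan and is $g$-finite;
\item $Q$ has a $g$-fan and is $2$-finite;
\item $Q$ is of finite Coxeter type.
\end{enumerate}
If they hold, then $Q$ satisfies Assumption~\ref{ass}.
\end{maintheorem}

Example~\ref{ex:overlap} shows that one cannot simply ask for the cones to cover $\R^n$. The proof in \cite{AY26} changes the initial seed and projects to subquivers, and both operations need Assumption~\ref{ass}. We use neither. Instead, we show that any violation of the conditions on edges and cycles in Theorem~\ref{main:local} leads, through mutations at nonnegative $c$-vectors, to a rank $2$ configuration in which two $g$-cones overlap.

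We then turn to the hypotheses themselves. It is conjectured in \cite[Conjecture~3.11]{AY26} that the totally DB2-property implies the totally SC-property. The conclusion was known for quivers coming from integer skew-symmetrizable matrices, in rank $2$, in finite Coxeter type \cite{AC25a}, and for cluster-cyclic quivers of rank $3$ \cite{AC25b}.

\begin{maintheorem}[Theorem~\ref{thm:acyclic} and Corollary~\ref{cor:rank3}]\label{main:acyclic}
Every acyclic quiver with the DB2-property satisfies Assumption~\ref{ass}. For mutation-acyclic quivers, and for quivers of rank $3$, the totally DB2-property, the totally SC-property and Assumption~\ref{ass} are equivalent.
\end{maintheorem}

Akagi and Chen conjectured that if the $c$-vectors of one initial quiver are sign-coherent, then the same holds for every mutation-equivalent initial quiver \cite[Conjecture~2.14(a)]{AC25b}. This is false.

\begin{maintheorem}[Theorem~\ref{thm:example}]\label{main:example}
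There is a quiver of rank $3$ whose $c$-vectors are all sign-coherent and whose mutation class contains the weight $2\cos(2\pi/5)$. Its $g$-clusters are not all sign-coherent, and it has no $g$-fan.
\end{maintheorem}

Thus the hypothesis of Theorem~\ref{main:finite} is strictly weaker even than the SC-property. We do not settle \cite[Conjecture~3.11]{AY26} in general. Our example also leaves open the version of the invariance conjecture in which the $g$-clusters are assumed to be sign-coherent as well \cite[Conjecture~5.1]{AC25a}.

Section~\ref{sec:weights} collects what we need about weights. Sections~\ref{sec:sign} and~\ref{sec:fans} prove Theorems~\ref{main:finite} and~\ref{main:complete}. Sections~\ref{sec:acyclic} and~\ref{sec:example} prove Theorems~\ref{main:acyclic} and~\ref{main:example}. The case analysis behind Theorem~\ref{main:local} is postponed to Section~\ref{sec:proof}.

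\section{Weighted quivers and \texorpdfstring{$2$}{2}-finiteness}\label{sec:weights}

\subsection{Weighted quivers and mutation}

We identify a \emph{weighted quiver} $Q$ of rank $n$ with a real skew-symmetric $n\times n$ matrix $(b_{ij})$, where $b_{ij}>0$ is the weight of an arrow $j\to i$. Put $[a]_+=\max\{a,0\}$. This operation and all inequalities are applied to vectors and matrices entrywise. The \emph{mutation} $\mu_k$ negates row $k$ and column $k$, and replaces each other entry by
\begin{equation}\label{eq:mutation}
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\end{equation}
Subquivers are always full. Restriction to a subquiver commutes with mutation at its vertices, so $2$-finiteness and the totally DB2-property pass to subquivers. A \emph{chordless cycle} is a subquiver with a cycle as its underlying graph. A \emph{unit edge} is an edge of weight $1$. A quiver is \emph{mutation-acyclic} if its mutation class contains a quiver without directed cycles.

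A \emph{finite Coxeter quiver} is an orientation of the diagram of an irreducible finite Coxeter group, in which the label $m$ is read as the weight $[m]$. A quiver is \emph{of finite Coxeter type} if all its components are mutation-equivalent to such quivers.

\begin{theorem}[{\cite[Theorem~2.4]{AY26}}]\label{thm:AY}
Finite Coxeter type is equivalent to $2$-finiteness together with the totally DB2-property. In particular, it passes to subquivers.
\end{theorem}

\subsection{Trees and chordless cycles}

\begin{definition}\label{def:cycle}
A \emph{Coxeter cycle} is a directed cycle whose weights are all $1$, or are, in cyclic order,
\[
(1,[4],[4]),\quad (1,[5],[5]),\quad ([5],[5],[5]),\quad ([4],1,[4],1),\quad\text{or}\quad([5],1,[5],1).
\]
\end{definition}

By \cite[Proposition~5.13]{AY26}, these are exactly the cycles of finite Coxeter type.

\begin{lemma}\label{lem:trees}
Let $Q$ be $2$-finite with the DB2-property.
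\begin{enumerate}
\item Every subquiver that is a tree is a finite Coxeter quiver. In particular, it has at most one non-unit edge. If that edge has weight $[5]$, then it is an end edge of a path with at most four vertices, and this path is the whole tree.
\item Every chordless cycle is directed.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Proposition~5.9]{AY26}. That result is stated under the totally DB2-property, but its proof uses only the weights of the tree itself. Alternatively, the tree has the totally DB2-property by Section~\ref{sec:acyclic}, which does not depend on this lemma.

For (2), we argue as in \cite[Lemma~5.15]{AY26} that a non-directed cycle with weights $\geq1$ is not $2$-finite. For a triangle, one mutation creates a weight $ab+c\geq2$. In a longer cycle, after mutating at a source if all vertices are sources or sinks, some vertex has an incoming and an outgoing arrow. Mutating there and deleting the vertex gives a shorter non-directed cycle with weights $\geq1$.
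\end{proof}

\begin{theorem}\label{thm:local}
A weighted quiver is of finite Coxeter type if and only if it is $2$-finite, has the DB2-property, and all its chordless cycles are Coxeter cycles.
\end{theorem}

Necessity follows from Theorem~\ref{thm:AY}. Sufficiency is proved in Section~\ref{sec:proof}.

\section{Sign-coherence and finiteness}\label{sec:sign}

\subsection{\texorpdfstring{$c$}{c}-vectors and \texorpdfstring{$g$}{g}-vectors}

Let $B_0$ be the matrix of $Q$. A \emph{seed} for $Q$ is a triple $(B,C,G)$ obtained from $(B_0,I_n,I_n)$ by mutations. The columns $c_i$ of $C$ are its \emph{$c$-vectors}. The columns $g_i$ of $G$ form its \emph{$g$-cluster}, and their nonnegative span is its \emph{$g$-cone}. Mutation at $k$ applies the rule \eqref{eq:mutation} to the $2n\times n$ matrix $\binom BC$, and replaces $g_k$ by
\[
g_k'=-g_k+\sum_i[b_{ik}]_+g_i-B_0[c_k]_+ .
\]
A vector $c$ is \emph{sign-coherent} if $c\geq0$ or $c\leq0$. A $g$-cluster is sign-coherent if the rows of $G$ are.

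The identity $GB=B_0C$ holds in every seed without any hypothesis; see \cite[(6.14)]{FZ07} and \cite[Section~2]{AC25a}. Hence, whenever $\varepsilon c_k\geq0$ with $\varepsilon=\pm1$, mutation at $k$ is given by
\begin{equation}\label{eq:signed}
c_k'=-c_k,\qquad c_j'=c_j+[\varepsilon b_{kj}]_+c_k\quad(j\neq k),\qquad
g_k'=-g_k+\sum_j[\varepsilon b_{kj}]_+g_j .
\end{equation}
Such a mutation preserves the identity $G^\T C=I_n$. In particular, if all $c$-vectors of $Q$ are sign-coherent, then every seed satisfies
\begin{equation}\label{eq:duality}
G^\T C=I_n,\qquad B=C^\T B_0C .
\end{equation}

\subsection{Alternating mutations}

Fix a seed and two vertices with $b_{ij}>0$. We mutate alternately at $i$ and $j$, starting with $i$. Let $\tau$ be the cone spanned by the $g_l$ with $l\neq i,j$, and let $L$ be its linear span.

Suppose first that $b_{ij}=2\cos\vartheta$ with $0<\vartheta<\pi/2$, and that $c_i,c_j\geq0$. Put $s_\ell=\sin\ell\vartheta/\sin\vartheta$. If $\ell\vartheta\leq\pi$, induction using \eqref{eq:signed} shows that the first $\ell$ mutations are performed at nonnegative $c$-vectors. Moreover, the $g$-vector created by the $\ell$th mutation, and the $c$-vector of the vertex to be mutated next, are respectively
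\begin{equation}\label{eq:rank2}
-s_\ell g_i+s_{\ell+1}g_j \pmod L,\qquad\text{and}\qquad s_{\ell+1}c_i+s_\ell c_j .
\end{equation}
For $n=2$, the first part of the next lemma is contained in \cite[Theorem~7.1]{AC25a}.

\begin{lemma}\label{lem:small}
In this situation, suppose that $\pi/\vartheta\notin\Z$.
\begin{enumerate}
\item If $c_i$ and $c_j$ are nonzero with disjoint supports, then some $c$-vector of $Q$ is not sign-coherent.
\item If the $g$-cluster of the seed is a basis, then two distinct $g$-cones have a common interior point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ with $r\vartheta<\pi<(r+1)\vartheta$. Then $s_r>0>s_{r+1}$, so \eqref{eq:rank2} gives (1).

For (2), use $(g_i,g_j)$ as a basis of $\R^n/L$. After $r$ mutations, the $g$-cone projects onto the cone spanned by $(-s_{r-1},s_r)$ and $(-s_r,s_{r+1})$. The second vector is in the open negative quadrant, and the first is outside the closed one. On the other hand, mutating the original seed at $j$ and then at $i$ gives a $g$-cone that projects onto the negative quadrant. The two cones are therefore distinct, and their images have a common interior point. Lift this point and add a large multiple of $\sum_{l\neq i,j}g_l$. The result is interior to both cones.
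\end{proof}

The following lemma needs no information on signs. The convexity used in its proof was observed in \cite[Proposition~3.12]{AY26}.

\begin{lemma}\label{lem:large}
Suppose that every $g$-cluster of $Q$ is a basis and that $\omega=b_{ij}\geq2$. Then the $g$-vectors created by the alternating mutations eventually span pairwise distinct rays, which converge to a ray not contained in $L$.
\end{lemma}

\begin{proof}
Fix a row of $\binom BC$ other than rows $i$ and $j$ of $B$. Let $y_r$ be its entry in the column mutated at step $r$, taken just before that step. By \eqref{eq:mutation},
\[
y_{r+1}+y_{r-1}=\omega[y_r]_+\geq2y_r .
\]
Thus $(y_r)$ is convex, and hence eventually monotone. It cannot be eventually negative, because $y_r<0$ forces $y_{r+1}=-y_{r-1}$. So $y_r\geq0$ for large $r$.

Consequently, from some step on, the mutated vertex $k$ satisfies $c_k\geq0$ and $b_{kl}\leq0$ for all $l\neq i,j$. By \eqref{eq:signed}, the $g$-vectors $h_0,h_1,\dots$ created from then on satisfy $h_{r+1}=\omega h_r-h_{r-1}$. Hence $h_r=u_rh_1-u_{r-1}h_0$ for $r\geq1$, where $u_r=r$ if $\omega=2$, and $u_r=\sinh rt/\sinh t$ if $\omega=2\cosh t>2$. The ratios $u_{r-1}/u_r$ increase strictly to a finite limit, and $h_0,h_1$ are independent modulo $L$. The claim follows.
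\end{proof}

\subsection{Separated vertices and the Coxeter classification}

\begin{definition}
A set of vertices is \emph{separated} in a seed if their $c$-vectors are nonzero and nonnegative, with pairwise disjoint supports.
\end{definition}

\begin{proposition}\label{prop:separated}
Let $Q$ be $2$-finite. Suppose that, in every seed, the subquiver on each separated pair has the DB2-property. Then $Q$ is of finite Coxeter type.
\end{proposition}

\begin{proof}
The whole vertex set is separated in the initial seed. By Theorem~\ref{thm:local}, it suffices to show that a chordless cycle on a separated set $I$, in any seed, is a Coxeter cycle. Such a cycle has the DB2-property, so it is directed by Lemma~\ref{lem:trees}. We use induction on $|I|$.

Let $I=\{i,j,k\}$, with $b_{ij}=[m]$, $f_{-1}=b_{jk}>0$ and $f_0=b_{ki}>0$. Mutate alternately at $i$ and $j$, as long as the triangle is directed. After $\ell$ steps, let $q$ be the vertex to be mutated next, and put $f_\ell=b_{kq}$. The triangle is then directed exactly when $f_\ell>0$. As in \cite[proof of Lemma~3.3]{FT19}, the recursion $f_{\ell+1}=[m]f_\ell-f_{\ell-1}$ gives
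\[
f_\ell=s_{\ell+1}f_0-s_\ell f_{-1}\qquad(\vartheta=\pi/m).
\]
The right side is negative for $\ell=m-1$, so the process stops at some $\ell$ with $1\leq\ell\leq m-1$. Each mutation performed has $c_q\geq0$ and $b_{qk}<0$, and therefore leaves $c_k$ unchanged. By \eqref{eq:rank2}, the pair $\{k,q\}$ is separated at every stage, including the last. Hence the final subquiver on $I$, with weights $[m]$, $f_{\ell-1}$ and $|f_\ell|$, has the DB2-property. It is not a directed triangle, so Lemma~\ref{lem:trees} shows that it is a finite Coxeter quiver. Thus the original triangle is a Coxeter cycle.

Now let $|I|\geq4$ and $k\in I$. Mutation at $k$ adds a multiple of $c_k$ to exactly one of the other $c$-vectors indexed by $I$. So $I\setminus\{k\}$ is separated in the new seed. It carries a cycle in which the two weights at $k$ have been replaced by their product. By induction, each such contraction is a Coxeter cycle.

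If $|I|=4$, two non-unit edges cannot be adjacent, by Lemma~\ref{lem:trees}(1). The weights are therefore $(a,1,b,1)$, and the contraction $(a,b,1)$ shows that $a=b\in\{1,[4],[5]\}$. If $|I|\geq5$ and there is a non-unit edge, then a contraction has a non-unit edge, hence at least two. So the cycle has two non-unit edges. Deleting a vertex lying on neither of them contradicts Lemma~\ref{lem:trees}(1).
\end{proof}

\begin{theorem}\label{thm:finite}
If all $c$-vectors of $Q$ are sign-coherent, then the following are equivalent:
\begin{enumerate}
\item $Q$ is $g$-finite;
\item $Q$ is $2$-finite;
\item $Q$ is of finite Coxeter type.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $g$-cluster is a basis by \eqref{eq:duality}, so Lemma~\ref{lem:large} gives (1)$\Rightarrow$(2). Lemma~\ref{lem:small}(1) and Proposition~\ref{prop:separated} give (2)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(1) holds for every weighted quiver by \cite[Theorem~8.2]{AC25a}.
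\end{proof}

\section{Completeness of \texorpdfstring{$g$}{g}-fans}\label{sec:fans}

In this section $Q$ is an arbitrary weighted quiver of rank $n$.

\begin{definition}\label{def:fan}
The quiver $Q$ \emph{has a $g$-fan} if
\begin{enumerate}
\item every $g$-cluster is a basis of $\R^n$;
\item two seeds related by one mutation have distinct $g$-cones;
\item distinct $g$-cones have disjoint interiors.
\end{enumerate}
It is \emph{$g$-complete} if it has a $g$-fan and the union of its $g$-cones is $\R^n$.
\end{definition}

We do not require the cones to meet along faces. By \eqref{eq:signed}, conditions (1) and (2) are automatic when the $c$-vectors are sign-coherent. Under Assumption~\ref{ass}, all three hold \cite[Proposition~4.2]{AY26}.

\begin{proposition}\label{prop:complete}
A $g$-complete quiver is $2$-finite.
\end{proposition}

\begin{proof}
Suppose that $b_{ij}\geq2$ in some seed. Lemma~\ref{lem:large} provides distinct $g$-cones
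\[
\sigma_r=\tau+\R_{\geq0}h_r+\R_{\geq0}h_{r+1}
\]
such that the rays of the $h_r$ converge to the ray of a vector $h\notin L$. The cone $W=\tau+\R_{\geq0}h$ has dimension $n-1$. Since there are only countably many seeds, some $x\in W$ lies in no face of dimension at most $n-2$ of any $g$-cone.

By completeness, $x$ lies in the interior of a $g$-cone or in the relative interior of one of its facets. In the second case, mutation gives a different $g$-cone with the same facet. The two have disjoint interiors, so they lie on opposite sides of this facet. In either case, an open neighborhood $U$ of $x$ is covered by at most two $g$-cones.

The distance from $x$ to $\sigma_r$ tends to zero. Thus, for all large $r$, the interior of $\sigma_r$ meets $U$, and hence meets the interior of one of those two cones. Then $\sigma_r$ equals that cone. This is impossible for infinitely many distinct $\sigma_r$.
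\end{proof}

\begin{theorem}\label{thm:complete}
The following conditions are equivalent, and they imply Assumption~\ref{ass}:
\begin{enumerate}
\item $Q$ is $g$-complete;
\item $Q$ has a $g$-fan and is $g$-finite;
\item $Q$ has a $g$-fan and is $2$-finite;
\item $Q$ is of finite Coxeter type.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:complete} gives (1)$\Rightarrow$(3), and Lemma~\ref{lem:large} gives (2)$\Rightarrow$(3). Under (3), Lemma~\ref{lem:small}(2) shows that every separated pair has the DB2-property, so (4) follows from Proposition~\ref{prop:separated}. A quiver of finite Coxeter type satisfies Assumption~\ref{ass}, by \cite[Theorem~8.9]{AC25a} or by Theorem~\ref{thm:acyclic} below. It therefore satisfies (1) and (2) by \cite[Proposition~4.2 and Theorem~4.17]{AY26}.
\end{proof}

\begin{example}\label{ex:overlap}
Let $Q$ have rank $2$ and weight $2\cos(2\pi/5)$. The cones visited in the proof of Lemma~\ref{lem:small}(2) cover the plane. The rows of $C$ are periodic under alternating mutation, as the columns $c_1,c_2$ of Table~\ref{tab:nine} show. Since $G=B_0CB^{-1}$, the quiver is $g$-finite. Thus finitely many $g$-cones can cover $\R^n$ although $Q$ is not of finite Coxeter type.
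\end{example}

\section{Sign-coherence for acyclic quivers}\label{sec:acyclic}

We use weighted unfoldings, as in \cite{DT22}. An edge of weight $[m]$ is unfolded to a graph of type $A_{m-1}$, as is done there and in \cite{H23}. The difficulty is to show that the unfolding survives all mutations. For acyclic integer sign-skew-symmetric matrices, the analogous problem was solved by Huang and Li \cite{HL18}.

\subsection{Block mutations}

Let $\Lambda$ be a finite set. Let $\A$ be a commutative unital ring of symmetric integer $\Lambda\times\Lambda$ matrices having a common eigenvector $w$ with positive entries, and write $Fw=d(F)w$. Consider a block matrix $\mathbf B=(B_{ij})_{1\leq i,j\leq n}$ with $B_{ij}=-B_{ji}\in\A$. It defines an integer quiver on $\{1,\dots,n\}\times\Lambda$. We call $i$ the \emph{label} of the vertex $(i,\alpha)$. Vertices with the same label are not adjacent, so the mutations at all vertices with label $k$ commute. Their composite is the \emph{block mutation} at $k$.

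Call $\mathbf B$ \emph{uniform} if each block is nonnegative or nonpositive. In that case, block mutation is given by \eqref{eq:mutation} with the $B_{ij}$ in place of the $b_{ij}$, and the new blocks belong to $\A$. The result need not be uniform.

\begin{lemma}\label{lem:blocks}
Start from $(\mathbf B,I,I)$ and perform a sequence of block mutations, each applied to a uniform matrix. Then the blocks of $C$ and $G$ belong to $\A$, and each block column of $C$ and each block row of $G$ is nonnegative or nonpositive. The block columns evolve by \eqref{eq:signed}, with $B_{kj}$ in place of $b_{kj}$.
\end{lemma}

\begin{proof}
For a vector $v$, put $\rho(v)=\sum_{i,\alpha}w_\alpha v_{(i,\alpha)}$. If the blocks of $C$ belong to $\A$, then
\begin{equation}\label{eq:rho}
\rho(c_{(k,\beta)})=w_\beta\sum_i d(C_{ik}).
\end{equation}
The $c$-vectors of an integer quiver are nonzero and sign-coherent \cite{DWZ10}. By \eqref{eq:rho}, their signs depend only on the label. The same argument applies to the rows of $G$. Now \eqref{eq:signed} gives the block recursion, which keeps the blocks in $\A$. The lemma follows by induction.
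\end{proof}

For an acyclic integer quiver with matrix $(b^0_{xy})$, let $\chi$ be the bilinear form with $\chi(e_x,e_y)=\delta_{xy}-[b^0_{xy}]_+$. By \eqref{eq:duality}, every seed satisfies
\begin{equation}\label{eq:euler}
b_{xy}=\chi(c_y,c_x)-\chi(c_x,c_y).
\end{equation}
Speyer and Thomas \cite[Theorem~1.1]{ST13} proved that the $c$-vectors of a seed are the classes of an exceptional sequence of objects $V$ or $V[-1]$, with $V$ a representation, such that $\operatorname{Hom}$ and $\operatorname{Ext}^{-1}$ vanish between distinct terms. Since $\chi$ is the Euler form, this gives the following facts.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item For some ordering of the vertices, the matrix $(\chi(c_x,c_y))$ is upper unitriangular.
\item If $x\neq y$ and $c_x,c_y$ have the same sign, then $\chi(c_x,c_y)\leq0$.
\item If $c_x\leq0\leq c_y$, then $\chi(c_x,c_y)=0$.
\end{enumerate}

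\begin{proposition}\label{prop:uniform}
If $\mathbf B$ is uniform and its integer quiver is acyclic, then every matrix obtained from it by block mutations is uniform.
\end{proposition}

\begin{proof}
By induction, Lemma~\ref{lem:blocks} applies to the seed under consideration, whose exchange blocks we again denote by $B_{ij}$. The blocks $E_{ij}$ of the matrix $(\chi(c_x,c_y))$ belong to $\A$, and $B_{ij}=E_{ji}-E_{ij}$ by \eqref{eq:euler}. Since $E_{ii}$ is symmetric, (E1) gives $E_{ii}=I$.

Suppose that the labels $i\neq j$ have $c$-vectors of the same sign. Then $E_{ij},E_{ji}\leq0$ by (E2). A nonzero nonpositive element of $\A$ has a nonzero eigenvalue on $w$, and so has no zero row. Apply this to the last vertex with label $i$ or $j$ in the ordering of (E1). We find that $E_{ij}=0$ or $E_{ji}=0$, so $B_{ij}$ is nonnegative or nonpositive.

Now suppose that $c_{(i,\alpha)}=Y_\alpha\geq0$ and $c_{(j,\alpha)}=-X_\alpha\leq0$, and put $F=B_{ij}$. By (E3) and \eqref{eq:euler}, we have $F_{\alpha\beta}=\chi(Y_\alpha,X_\beta)$. Let $\alpha$ index a row of $F$ with a negative entry $F_{\alpha\gamma}=F_{\gamma\alpha}$. Block mutation at $i$ produces the $c$-vectors
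\[
-Y_\gamma\qquad\text{and}\qquad c'=-X_\alpha+\sum_\beta[F_{\alpha\beta}]_+Y_\beta .
\]
Since $\chi(-Y_\gamma,c')=F_{\gamma\alpha}\neq0$, (E3) forces $c'\leq0$. Similarly, block mutation at $j$ produces $X_\gamma$ and $c''=Y_\alpha-\sum_\beta[F_{\alpha\beta}]_+X_\beta$. Since $\chi(c'',X_\gamma)=F_{\alpha\gamma}\neq0$, we get $c''\geq0$.

By \eqref{eq:rho}, there are $\xi,\eta>0$ with $\rho(X_\beta)=\xi w_\beta$ and $\rho(Y_\beta)=\eta w_\beta$ for all $\beta$. Put $\sigma=\sum_\beta[F_{\alpha\beta}]_+w_\beta$. Applying $\rho$ to the nonzero vectors $c'$ and $c''$ gives $\eta\sigma<\xi w_\alpha$ and $\xi\sigma<\eta w_\alpha$. Hence
\begin{equation}\label{eq:row}
\sum_\beta[F_{\alpha\beta}]_+w_\beta<w_\alpha\qquad\text{whenever row $\alpha$ has a negative entry.}
\end{equation}
If $F$ has a negative entry, this implies $d(F)<1$. If $F$ has a positive entry $F_{\alpha\beta}$, then by symmetry we may assume that $w_\beta\geq w_\alpha$. Row $\alpha$ is then nonnegative by \eqref{eq:row}, so $d(F)w_\alpha\geq w_\beta$ and $d(F)\geq1$. Thus $F$ cannot have entries of both signs.
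\end{proof}

\subsection{Specialization to real weights}

\begin{theorem}\label{thm:acyclic}
An acyclic quiver $Q$ with the DB2-property satisfies Assumption~\ref{ass}. Moreover, for every initial quiver in its mutation class, all nonzero entries of $C$ and $G$ have absolute value at least $1$.
\end{theorem}

\begin{proof}
To each arrow $e$, of weight $\omega_e$, attach a graph $\Gamma_e$ and a positive function $w_e$ on its vertices. If $\omega_e=[m]$, take the path on $\{1,\dots,m-1\}$ and $w_e(t)=\sin(t\pi/m)$. If $\omega_e=\lambda+\lambda^{-1}\geq2$, take the infinite path on $\Z$ and $w_e(t)=\lambda^t$. Let $\Lambda_\infty$ be the product of the vertex sets, and let $A_e$ be the adjacency operator of $\Gamma_e$, acting in its own factor. These operators generate a commutative ring $\A_\infty$ of symmetric integer matrices with finitely many nonzero entries in each row. The product $w$ of the $w_e$ is a common eigenfunction. It defines a homomorphism $d\colon\A_\infty\to\R$ with $d(A_e)=\omega_e$. Choosing an entry $F_{\alpha\beta}\geq1$ with $w_\beta\geq w_\alpha$ shows that
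\begin{equation}\label{eq:gap}
d(F)\geq1\qquad\text{if $F\geq0$ and $F\neq0$.}
\end{equation}
Let $\mathbf B$ be obtained from the matrix of $Q$ by replacing each $\pm\omega_e$ by $\pm A_e$.

Replacing each factor $\Z$ by the cycle $\Z/N$ gives a quotient $\A_N$ of $\A_\infty$ that acts on a finite set. It has a common positive eigenvector, which is constant along the cycles. Every $F\in\A_\infty$ has bounded range and is invariant under translation in the infinite factors. So, for large $N$, the nonzero entries of its image in $\A_N$ take the same values as those of $F$.

Fix a mutation sequence leading to a new initial quiver, and a second sequence starting from there. Run the block recursions over $\A_\infty$. At each step, reduce to $\A_N$ with $N$ large, and apply Proposition~\ref{prop:uniform} and Lemma~\ref{lem:blocks}. By induction, all exchange matrices over $\A_\infty$ are uniform, and each block column of $C$ and each block row of $G$ has a single sign. By \eqref{eq:gap}, the map $d$ preserves these signs. It therefore carries the block recursions to the real recursions \eqref{eq:mutation} and \eqref{eq:signed}. This proves the totally SC-property and the bound on the entries.

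Finally, if $c_k=te_i$, then \eqref{eq:duality} gives $tG_{ik}=1$. Both factors have absolute value at least $1$, so $t=\pm1$.
\end{proof}

\begin{corollary}\label{cor:rank3}
If $Q$ is mutation-acyclic or has rank $3$, then the totally DB2-property, the totally SC-property and Assumption~\ref{ass} are equivalent for $Q$.
\end{corollary}

\begin{proof}
Assumption~\ref{ass} includes the totally SC-property, which implies the totally DB2-property by Lemma~\ref{lem:small}(1). For mutation-acyclic $Q$, Theorem~\ref{thm:acyclic} closes the circle. The remaining quivers of rank $3$ are the cluster-cyclic ones. For these, sign-coherence of the $c$-vectors and the condition on the axes are proved in \cite[Theorem~3.3 and Section~4]{AC25b}. Sign-coherence of the $g$-clusters then follows from the duality in \cite[Proposition~6.1]{AC25a}.
\end{proof}

\section{Sign-coherence and the choice of initial quiver}\label{sec:example}

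Put $\varphi=[5]$ and $\omega=2\cos(2\pi/5)=\varphi-1=\varphi^{-1}$. Set
\[
a=30,\qquad T=\omega^2a>11,\qquad \Omega=a^2-\omega .
\]

\begin{theorem}\label{thm:example}
Let $Q$ be the directed triangle with
\[
b_{12}=\Omega,\qquad b_{23}=a(\Omega-1),\qquad b_{31}=a(\Omega^2-\Omega-1).
\]
All $c$-vectors of $Q$ are sign-coherent. The quiver $\mu_3\mu_1\mu_2(Q)$ has an arrow of weight $\omega$, so its $c$-vectors are not all sign-coherent. Moreover, $Q$ has a $g$-cluster that is not sign-coherent, and $Q$ has no $g$-fan.
\end{theorem}

We describe all pairs $(B,C)$ that arise. Mutation commutes with relabeling the vertices and with $(B,C)\mapsto(-B,-C)$, so we work up to these operations. A mutation sequence is \emph{reduced} if consecutive terms differ.

\subsection{Branches of directed triangles}

Suppose that the three $c$-vectors are sign-coherent, that $\varepsilon c_k\geq0$, and that $k$ has one incoming and one outgoing arrow. Mutation at $k$ adds $bc_k$ to exactly one other vector $c_j$, where $b=|b_{kj}|$. Call this mutation \emph{dominant} if $\varepsilon(c_j+(b-1)c_k)\geq0$. The next lemma is a form of the sign recursion in \cite[Section~3]{AC25b}.

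\begin{lemma}\label{lem:dominant}
Suppose that a dominant mutation at $k$ produces a directed triangle with weights $\geq2$. Then the new $c$-vectors are sign-coherent, and the mutations at the other two vertices are dominant.
\end{lemma}

\begin{proof}
We may take $\varepsilon=1$. After the mutation we have $c_j\geq-c_k\geq0$ and $b_{jk},b_{ki},b_{ij}>0$, where $i$ is the third vertex and $c_i$ is unchanged. Mutation at $j$ adds to $c_k$, and is dominant because $b_{jk}\geq2$. Mutation at $i$ adds to $c_j\geq0$ if $c_i\geq0$, and to $c_k\leq0$ if $c_i\leq0$. It is dominant in both cases.
\end{proof}

Call a pair \emph{mixed} if $b_{12}=\omega$, and $b_{31},b_{32}$ have opposite signs and absolute values at least $T$. Its \emph{branch} consists of the pairs reached by nonempty reduced sequences starting with $3$. The first mutation gives a directed triangle with weights $\geq2$, in which the edge opposite to the mutated vertex is heaviest. Mutation at either of the other vertices preserves this description; these are the forks of \cite{W14}. So the whole branch consists of directed triangles with weights $\geq2$. By Lemma~\ref{lem:dominant}, all its $c$-vectors are sign-coherent in each of two cases:
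\begin{enumerate}[label=\textup{(B\arabic*)}]
\item the mutation of the mixed pair at $3$ is dominant;
\item for some pair in the branch, $-C$ is a permutation matrix.
\end{enumerate}
In case (B2), all three mutations of that pair are dominant, and every other pair in the branch is reached from it by a reduced sequence within the branch.

\subsection{Nonagons}

For $x,z,m\in\R^3$ with $x,z\geq0$, put
\[
u=x+\varphi z,\qquad M=m+a(x+u).
\]
The \emph{nonagon} $\N(x,z,m)$ consists of the nine pairs in Table~\ref{tab:nine}, all with $b_{12}=\omega$. If $\varepsilon c_1\geq0$, then mutation at $1$ followed by exchanging the names $1$ and $2$ sends $(b_{31},b_{32};c_1,c_2,c_3)$ to
\[
\bigl(b_{32}+\omega[b_{31}]_+,\,-b_{31};\ c_2+\omega[c_1]_+,\,-c_1,\,c_3+[-\varepsilon b_{31}]_+c_1\bigr).
\]
Using $\varphi^2=\varphi+1$ and $a=\varphi^2T$, one checks that this takes each row to the next, and row $9$ to row $1$. So a nonagon is closed under mutation at $1$ and $2$. Rows $2,3,5,7,9$ are mixed. In every row, $|c_1|,|c_2|\leq\varphi(x+z)$.

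\begin{table}[ht]
\[
\begin{array}{c|cc|ccc}
 & b_{31}/T & b_{32}/T & c_1 & c_2 & c_3\\ \hline
1& 1&\varphi^2& z&-\varphi(x+z)&M\\
2& 2\varphi&-1& -\varphi x-z&-z&M\\
3& 1&-2\varphi& -z&\varphi x+z&m+Tz\\
4& -\varphi^2&-1& \varphi x+z&z&m\\
5& -1&\varphi^2& u&-\varphi x-z&m+a(\varphi x+z)\\
6& \varphi^2&1& -x&-u&M\\
7& \varphi^2&-\varphi^2& -u&x&m+au\\
8& -1&-\varphi^2& x&u&m\\
9& -\varphi^2&1& \varphi(x+z)&-x&m+Tx
\end{array}
\]
\caption{The nonagon $\N(x,z,m)$.}\label{tab:nine}
\end{table}

Let $\iota$ negate $(B,C)$ and exchange the vertices $1$ and $2$, so that
\[
\iota(b_{31},b_{32};c_1,c_2,c_3)=(-b_{32},-b_{31};-c_2,-c_1,-c_3).
\]
Formula \eqref{eq:signed} gives two rules, which we use only when the new parameters $x,z$ are nonnegative.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item If $M\geq0$, then $\mu_3$ takes rows $1,6$ to rows $8,4$ of $\N(TM+z,\,TM-u,\,-M)$.
\item If $m\leq0$, then $\iota\mu_3$ takes rows $4,8$ to rows $8,4$ of $\N(-Tm-z,\,-Tm-x,\,m)$.
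\end{enumerate}
Call a nonagon \emph{balanced} if $x\leq2z$, $z\leq2x$ and $-x\leq m\leq0$.

\begin{lemma}\label{lem:balanced}
In a balanced nonagon, all $c$-vectors are sign-coherent and all mixed rows satisfy \textup{(B1)}. Rule \textup{(N1)} applies and gives another balanced nonagon.
\end{lemma}

\begin{proof}
Outside rows $4$ and $8$ we have $c_3\geq(T/2-1)x\geq4x$, while $|c_1|,|c_2|\leq5x$. Hence $(T-1)c_3\geq|c_1|,|c_2|$, which proves the first assertion. Also $M\geq u\geq z$. So $TM+z$ and $TM-u$ lie between $(T-1)M$ and $(T+1)M$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $R$ be the quiver of row $7$, with $b_{12}=\omega$ and $b_{31}=-b_{32}=a$. Then $\mu_2\mu_1\mu_3(R)$ is the negative of $Q$. Start there with $C=-I_3$, and mutate at $2,1,3$ in this order. We arrive at $R$ with $c$-vectors $(-u,x,M-ax)$, where
\[
M=(a,a\Omega,1)^\T,\qquad x=(0,1,0)^\T,\qquad u=(a^2-1,\,a^2(\Omega-1),\,a)^\T .
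\]
Next, start from $\mu_1\mu_2\mu_3(R)$ with $c$-vectors $(-e_2,-e_1,-e_3)$, and mutate at $1,2,3$. We arrive at $R$ with $c$-vectors $(-u',x',M-ax')$, for the same $M$ and
\[
x'=(1,\Omega,0)^\T,\qquad u'=(\Omega,\,\Omega^2-1,\,a)^\T .
\]
These vectors satisfy
\begin{equation}\label{eq:link}
0\leq x,x'\leq M/a,\qquad aM=u+\omega x+x'=u'+\omega x'+x .
\end{equation}
Put $z=\omega(u-x)$ and $m=M-a(x+u)$, and define $z',m'$ likewise. By \eqref{eq:link},
\begin{equation}\label{eq:bounds}
17M\leq z\leq19M,\qquad \varphi(x+z)\leq31M,\qquad m\leq-800M,
\end{equation}
and the same bounds hold with primes. Our two pairs are thus row $7$ of the nonagons $\N=\N(x,z,m)$ and $\N'=\N(x',z',m')$. We examine mutation at $3$ in each row of $\N$. The argument for $\N'$ is identical.

\emph{Mixed rows.} Row $7$ has sign-coherent $c$-vectors and satisfies (B2) by construction. In rows $3,5,9$, the bounds \eqref{eq:bounds} give $c_3\leq-200M$, so (B1) holds. In row $2$ we have $c_3=M$, and the mutation adds $2\varphi TM$ to $c_1$. Since $2\varphi T>37$, condition (B1) holds again.

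\emph{Rows $1$ and $6$.} The map $\iota\mu_3$ takes row $1$ to the quiver of row $6$, with $c$-vectors
\[
\bigl(\varphi(x+z)-aM,\,-z-TM,\,M\bigr)=(-x',-u',M).
\]
The equality follows from \eqref{eq:link}. This pair is row $6$ of $\N'$. By the symmetry of \eqref{eq:link}, row $6$ of $\N$ is likewise joined to row $1$ of $\N'$.

\emph{Rows $4$ and $8$.} Since $-m\geq x+z$, rule (N2) joins these rows to rows $8,4$ of a balanced nonagon. By Lemma~\ref{lem:balanced}, rule (N1) continues it to an infinite chain of balanced nonagons. In each of them, rows $4,8$ lead back to the preceding nonagon and rows $1,6$ lead to the next.

Consequently, $\N$, $\N'$, the two chains, and the branches of all their mixed rows form a set of pairs that is closed under mutation, up to relabeling and negation. It contains the initial pair of $Q$, and all its $c$-vectors are sign-coherent. This proves the first assertion. The second follows from Lemma~\ref{lem:small}(1).

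In row $2$ of $\N$ we have $e_2=x=\omega(c_2-c_1)$. Since $G^\T=C^{-1}$, the second row of $G$ in the corresponding seed is $\pm(-\omega,\omega,0)$, which is not sign-coherent. Finally, whichever overall sign is taken, one of rows $2$ and $4$ has $c_1,c_2\geq0$. So two $g$-cones overlap by Lemma~\ref{lem:small}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

Throughout this section, $Q$ is connected and $2$-finite, has the DB2-property, and has only Coxeter cycles as chordless cycles. These conditions pass to connected subquivers. We write $xy$ both for an edge and for its weight.

\subsection{Quivers with at most four vertices}

Consider the mutation of a Coxeter triangle at a vertex $u$. If $u$ lies on a unit edge, the opposite edge disappears. Otherwise the opposite edge is reversed, and the result is again a Coxeter triangle. In particular, $([5],[5],[5])$ becomes $(1,[5],[5])$. If the weight $[5]$ occurs before the mutation, it also occurs afterwards.

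Call a triangle in $Q$ \emph{pendant} if two of its vertices have degree $2$. By these observations, at most two mutations at those vertices turn it into a path, without changing the rest of $Q$. They preserve the DB2-property and the presence of the weight $[5]$. A \emph{diamond} is a subquiver with four vertices and five edges.

\begin{lemma}\label{lem:four}
If $Q$ has at most four vertices, then it is of finite Coxeter type. If it is a diamond, then one mutation turns it into a Coxeter $4$-cycle.
\end{lemma}

\begin{proof}
Trees are covered by Lemma~\ref{lem:trees}, and cycles by hypothesis. A triangle with one further edge is pendant, so it mutates to a tree with the DB2-property. The complete graph on four vertices cannot have all its triangles directed.

It remains to consider a diamond with triangles $uxy$ and $vxy$. Each of the paths $u-x-v$ and $u-y-v$ has at most one non-unit edge. If $c=xy\neq1$, each triangle has another edge of weight $c$. Up to symmetry, then, $ux=vy=c$ and $uy=vx=1$. Mutation at $u$ gives a cycle with weights $(c,1,c,1)$. If $xy=1$, then $ux=uy$ and $vx=vy$, and we may assume that $ux=1$. Mutation at $u$ gives a $4$-cycle, in which the path $x-v-y$ forces $vx=1$. In both cases the cycle is directed by Lemma~\ref{lem:trees}.
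\end{proof}

\subsection{Quivers containing the weight \texorpdfstring{$[5]$}{[5]}}

The next lemma adapts \cite[Lemmas~5.16 and~5.18]{AY26}.

\begin{lemma}\label{lem:square}
Let $R$ be a connected $2$-finite quiver with five vertices and an edge of weight $[5]$. Suppose that its subquivers with at most three vertices are of finite Coxeter type. Then no subquiver of $R$ is a Coxeter $4$-cycle.
\end{lemma}

\begin{proof}
Suppose that there is one, and let $u$ be the fifth vertex. All chordless cycles of $R$ are directed by Lemma~\ref{lem:trees}. If $u$ had at least three neighbors, or exactly two nonadjacent ones, two chordless cycles through $u$ would prescribe opposite directions for an edge at $u$.

If $u$ has a single neighbor $x$, the three edges at $x$ form a tree. One of them has weight $[5]$, because either $ux=[5]$ or the cycle has weights $([5],1,[5],1)$. This contradicts Lemma~\ref{lem:trees}(1).

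If $u$ has two adjacent neighbors, mutation at $u$ reverses or deletes the edge between them, and preserves the DB2-property. Reversal produces a non-directed chordless $4$-cycle. Deletion produces a $5$-cycle containing the weight $[5]$, and hence a four-vertex path with middle weight $[5]$. Both contradict Lemma~\ref{lem:trees}.
\end{proof}

\begin{lemma}\label{lem:five}
If $Q$ has an edge of weight $[5]$, then it has at most four vertices.
\end{lemma}

\begin{proof}
Otherwise, passing to a subquiver, we may assume that $Q$ has exactly five vertices. By Lemma~\ref{lem:four} and Theorem~\ref{thm:AY}, both $Q$ and every $\mu_k(Q)$ satisfy the hypotheses of Lemma~\ref{lem:square}. So $Q$ has no chordless $4$-cycle and, by Lemma~\ref{lem:four}, no diamond. It contains no complete graph on four vertices. It is not a $5$-cycle, since a Coxeter $5$-cycle has unit weights. Hence every cycle of the underlying graph is a triangle.

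If all triangles are pendant, then $Q$ mutates to a five-vertex tree with the DB2-property containing $[5]$, contrary to Lemma~\ref{lem:trees}(1). Otherwise $Q$ consists of a triangle $xyz$ and two further edges $ux$ and $yv$. The path $u-x-y-v$ shows that $xy\neq[5]$. If the triangle contains $[5]$, then $xy=1$ and $xz=yz=[5]$. Mutation at $z$ then gives this path the middle weight $[5]$. If not, we may assume that $ux=[5]$. The paths $u-x-y$ and $u-x-z$ force $xy=xz=1$, so $yz=1$. Mutation at $z$ then gives a five-vertex path containing $[5]$. Both outcomes contradict Lemma~\ref{lem:trees}(1).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may treat each connected component separately. By Lemma~\ref{lem:four}, assume that $Q$ has at least five vertices. Every edge lies in a three-vertex path or a Coxeter triangle, so its weight is $1$, $[4]$ or $[5]$. Lemma~\ref{lem:five} excludes $[5]$.

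Every chordless cycle has an even number of edges of weight $[4]=\sqrt2$. Splitting along chords shows that the same holds for all cycles. We can therefore divide the vertices into two classes so that $b_{ij}\in\Z$ within each class and $b_{ij}\in\sqrt2\,\Z$ between the classes. Formula \eqref{eq:mutation} preserves this condition. Thus the only weights below $2$ in the mutation class are $1$ and $\sqrt2$, and $Q$ has the totally DB2-property. Theorem~\ref{thm:AY} finishes the proof.
\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[AC25a]{AC25a} R.~Akagi and Z.~Chen, \emph{Real $C$-, $G$-structures and sign-coherence of cluster algebras}, arXiv:2509.06486.

\bibitem[AC25b]{AC25b} R.~Akagi and Z.~Chen, \emph{Sign-coherence and tropical sign pattern for rank $3$ real cluster-cyclic exchange matrices}, arXiv:2509.07454.

\bibitem[AY26]{AY26} R.~Akagi and T.~Yurikusa, \emph{Finiteness and completeness of $g$-fans for real-weighted quivers}, arXiv:2611.31946.

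\bibitem[BGZ06]{BGZ06} M.~Barot, C.~Geiss and A.~Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. \textbf{73} (2006), 545--564.

\bibitem[DWZ10]{DWZ10} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[DT22]{DT22} D.~D.~Duffield and P.~Tumarkin, \emph{Categorifications of non-integer quivers: types $H_4$, $H_3$ and $I_2(2n+1)$}, arXiv:2204.12752.

\bibitem[FT19]{FT19} A.~Felikson and P.~Tumarkin, \emph{Geometry of mutation classes of rank $3$ quivers}, Arnold Math. J. \textbf{5} (2019), 37--55.

\bibitem[FT23]{FT23} A.~Felikson and P.~Tumarkin, \emph{Mutation-finite quivers with real weights}, Forum Math. Sigma \textbf{11} (2023), e9.

\bibitem[FZ02]{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

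\bibitem[FZ03]{FZ03} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[Hen23]{H23} E.~Heng, \emph{Coxeter quiver representations in fusion categories and Gabriel's theorem}, arXiv:2302.01866.

\bibitem[HL18]{HL18} M.~Huang and F.~Li, \emph{Unfolding of sign-skew-symmetric cluster algebras and its applications to positivity and $F$-polynomials}, Adv. Math. \textbf{340} (2018), 221--283.

\bibitem[ST13]{ST13} D.~Speyer and H.~Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013; arXiv:1203.0277.

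\bibitem[War14]{W14} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, dissertation, TU Chemnitz, 2014.

\bibitem[Yur25]{Y25} T.~Yurikusa, \emph{Finite type and completeness of $g$-fans}, arXiv:2512.21603.

\end{thebibliography}

\end{document}
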